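\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

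\begin{document}
\title[Higher rank non-vanishing of $p$-adic logarithms]{A higher rank non-vanishing of $p$-adic logarithms of rational points on an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poonen and Prasad asked whether independent rational points on a simple abelian variety stay independent $p$-adically as long as the dimension leaves room for them. This is the analogue of Leopoldt's conjecture for abelian varieties. Burungale, Skinner, and Wan treated the case that comes down to a single logarithm. We prove the expected independence in any rank $r$, and at every prime $p$, for the twists of an arbitrary abelian variety by irreducible Artin representations of dimension $\gg r^2$. Under a standard hypothesis on the cyclotomic Selmer group, we deduce the Mordell--Weil part of the pseudo-nullity conjecture of Coates and Sujatha for Kummer towers and for many other non-commutative towers.
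\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Logarithms of rational points}
The formula of Bertolini, Darmon, and Prasanna \cite{BDP} relates a value of a $p$-adic $L$-function to the $p$-adic logarithm of a Heegner point. With this formula in mind, Burungale, Skinner, and Wan \cite{BSW} showed that on an abelian variety with real multiplication of $\GL_2$-type, no eigencomponent of the logarithm of a non-torsion algebraic point vanishes. They also treated twists by characters of finite order.

In higher rank the single logarithm becomes a matrix. Let $A$ be an abelian variety over a number field $L$, with tangent space $t_A$, and let $K/L$ be a finite extension. The logarithms at the places of $K$ above $p$ give a map
$$
\loc_p: A(K)\otimes_\Z\Q_p\longrightarrow t_A\otimes_L K\otimes_\Q\Q_p .
$$
We call
$$
\delta_p(A/K)=\dim_{\Q_p}\ker(\loc_p)
$$
the \emph{Leopoldt defect}. The closure of $A(K)$ in $\prod_{w\mid p}A(K_w)$ has dimension $\rank A(K)-\delta_p(A/K)$. In the language of Iwasawa theory, $\delta_p(A/K)$ is the rank of the fine Mordell--Weil group \cite{Wu}.

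\subsection{The question}
One expects $\loc_p$ to be as injective as dimensions allow. For a $\Q$-simple abelian variety $A/\Q$ and a subgroup $\Gamma\subset A(\Q)$ with closure $\ov\Gamma\subset A(\Q_p)$, Poonen \cite{Po} and Prasad \cite{Pr} ask:
\begin{equation}\label{eq:PP}
\text{Is $\dim\ov\Gamma=\min\{\dim A,\ \rank\Gamma\}$?}
\end{equation}
Put $g=\dim A$ and $r=\rank\Gamma$. Waldschmidt \cite{Wa2} proved that $\dim\ov\Gamma\geq rg/(r+2g)$. This settles \eqref{eq:PP} when $r>2g(g-1)$. The bound is always less than $r/2$, however. So in the range $r\leq g$, where \eqref{eq:PP} is a statement of Leopoldt type, it never shows that even two independent points are $p$-adically independent. The results of \cite{BSW} settle \eqref{eq:PP} for $\Gamma=A(\Q)$ in the $\GL_2$-type case above, and \cite[Thm.~1.2]{BSW} goes further by assuming the structural rank conjecture.

\subsection{Representative results}
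We answer the question unconditionally, in any rank, when $A$ has a geometric factor of high multiplicity.

\begin{thm}\label{thm:A}
Let $A/\Q$ be an abelian variety with $\End_\Q(A)=\Z$. Suppose that over $\Qb$ it has a quotient isogenous to $B^n$, where $n\geq1$ and $b=\dim B\geq 1$. Then for every prime $p$ and every subgroup $\Gamma\subset A(\Q)$ of rank $r$,
$$
r-\dim\ov\Gamma\ \leq\ \frac{2br^2}{n+2br}.
$$
In particular, $\dim\ov\Gamma=r$ if $n>2br(r-1)$.
\end{thm}

Such varieties arise whenever one studies the points of a fixed abelian variety over non-abelian extensions. In that form the result needs no hypothesis on the abelian variety. For $K/L$ finite Galois and $\rho$ an irreducible representation of $\Gal(K/L)$ over $\Qb$, let $r_\rho$ be the multiplicity of $\rho$ in $A(K)\otimes\Qb$.

\begin{thm}\label{thm:B}
For each $g$ there is a constant $C(g)$ with the following property. Let $A$ be any abelian variety of dimension $g$ over any number field $L$, let $K/L$ be finite Galois, and let $p$ be a prime. Then $\loc_p$ is injective on the $\rho$-isotypic part of $A(K)\otimes\Qpb$ whenever
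$$
\dim\rho>C(g)\,r_\rho^2 .
$$
Moreover, $\delta_p(A/K)\leq C(g)\sum_\rho r_\rho^2$.
\end{thm}

The last bound should be compared with $\rank A(K)=\sum_\rho r_\rho\dim\rho$. In Iwasawa towers the $r_\rho$ can be bounded, and we obtain the following.

\begin{thm}\label{thm:C}
Let $A/L$ be an abelian variety and $\ell$ a prime. Suppose that the $\ell^\infty$-Selmer group of $A$ over $L(\mu_{\ell^\infty})$ is cofinitely generated over $\Z_\ell$. Let
$$
K_\infty=L(\mu_{\ell^\infty},a_1^{1/\ell^\infty},\dots,a_s^{1/\ell^\infty}),\qquad a_1,\dots,a_s\in L^\times .
$$
Then $\delta_p(A/K)$ is bounded as $p$ runs over all primes and $K$ runs over all finite extensions of $L$ in $K_\infty$.
\end{thm}

The rank itself is expected to be unbounded in many such towers (see \cite{DT}). For $p=\ell$ the theorem is a strong form of the Mordell--Weil part of Conjecture~B of Coates and Sujatha \cite{CS}.

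Sharper versions of the first two theorems, for a single place and a single eigendifferential as in \cite{BSW}, are stated in Section~\ref{s:statements}. The transcendence input is in Section~\ref{s:subgroup} and the proofs are in Section~\ref{s:proofs}. Theorem~\ref{thm:C} and a version for more general towers are proved in Section~\ref{s:complements}.

\subsection{Some additional context}
The method is classical. We use Waldschmidt's algebraic subgroup theorem \cite{Wa1} where \cite{BSW} uses the analytic subgroup theorem, and we handle algebraic coefficients by adapting to abelian varieties an idea that Roy \cite{Ro} introduced for tori. The gain over \cite{Wa2} comes from the choice of group. A family of $r$ points on $B^n$ is also a family of $n$ points on $B^r$. Because heights on abelian varieties are quadratic, the subgroup theorem treats these two readings differently. The first loses a factor of two. The second loses nothing as $n\to\infty$.

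Isotypic decompositions were used in a similar way for units by Emsalem, Kisilevsky, and Wales \cite{EKW} and by Laurent \cite{La1}. There Dirichlet's theorem typically makes the multiplicity of $\rho$ comparable to $\dim\rho$, and Leopoldt's conjecture follows only in special cases. Mordell--Weil multiplicities are expected to be small for most $\rho$, which is why the method goes much further here. A proof of the $p$-adic Schanuel conjecture has recently been announced by OpenAI (see the account in \cite[\S1]{Bl}). That conjecture concerns the multiplicative group, and we make no use of it.

We do not settle \eqref{eq:PP} in general. In particular, when $\End_{\Qb}(A)=\Z$ our results add nothing to \cite{Wa2}.

\section{Main results: statements}\label{s:statements}
Fix a prime $p$ and an embedding $\iota_p:\Qb\hookrightarrow\Qpb$. Base fields are taken inside $\Qb$, and $G_L=\Gal(\Qb/L)$.

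\subsection{The set-up}\label{ss:setup}
Let $A$ be an abelian variety over $\Qb$. We identify its space $\Omega$ of invariant differentials with the dual of $t_A$. Let $\log_A:A(\Qpb)\to t_A\otimes_{\Qb}\Qpb$ be the $p$-adic logarithm, and put $\log_\omega=\omega\circ\log_A$ for $\omega\in\Omega$. We write $A(\Qb)_\Q$ for $A(\Qb)\otimes_\Z\Q$.

Let $F\subset\End^0_{\Qb}(A)$ be a field containing the identity. We consider the condition
\begin{itemize}
\item[(C)] $F$ is its own commutant in $\End^0_{\Qb}(A)$.
\end{itemize}
It holds if $F=\End^0_{\Qb}(A)$. It also holds if $A$ is simple and $F$ is a maximal subfield of $\End^0_{\Qb}(A)$. Put
$$
h=\frac{2\dim A}{[F:\Q]} .
$$

For an embedding $\sigma:F\hookrightarrow\Qb$, let $\Omega_\sigma\subset\Omega$ be the subspace on which $F$ acts through $\sigma$, let $d_\sigma=\dim\Omega_\sigma$, and let
$$
\cM_\sigma=A(\Qb)_\Q\otimes_{F,\sigma}\Qb .
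$$
Then $A(\Qb)\otimes_\Z\Qb=\bigoplus_\sigma\cM_\sigma$. For $\omega\in\Omega_\sigma$, the map $\log_\omega$ extends to a $\Qb$-linear map $\cM_\sigma\to\Qpb$. Galois groups will always act on the points and not on the coefficients.

\subsection{Main results}
The other results all rest on the following one.

\begin{thm}\label{thm:matrix}
Assume {\rm(C)}. Let $m,n,a\geq1$. Suppose that
\begin{itemize}
\item[(a)] $x_{ij}\in\cM_\sigma$, for $1\leq i\leq m$ and $1\leq j\leq n$, are linearly independent over $\Qb$,
\item[(b)] $\omega_1,\dots,\omega_a\in\Omega_\sigma$ are linearly independent over $\Qb$.
\end{itemize}
Then the $ma\times n$ matrix $(\log_{\omega_k}(x_{ij}))$, with rows indexed by $(i,k)$ and columns by $j$, has rank at least
$$
\frac{man}{n+hm}.
$$
\end{thm}

Suppose next that $A$ and the action of $F$ are defined over a number field $L$. Let $V$ be an irreducible Artin representation of $G_L$ over $\Qb$. For subspaces $M\subset\Hom_{G_L}(V,\cM_\sigma)$ and $V'\subset V$, and for $\omega\in\Omega_\sigma$, consider
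$$
\mathrm{Log}_\omega: M\otimes_{\Qb}\Qpb\longrightarrow\Hom_{\Qb}(V',\Qpb),\qquad \varphi\longmapsto\log_\omega\circ\,\varphi|_{V'} .
$$

\begin{thm}\label{thm:artin}
Assume {\rm(C)}, and put $r=\dim M\geq1$ and $n=\dim V'\geq 1$.
\begin{itemize}
\item[(i)] For every $0\neq\omega\in\Omega_\sigma$, the kernel of $\mathrm{Log}_\omega$ has dimension at most $hr^2/(n+hr)$. In particular, $\mathrm{Log}_\omega$ is injective if $n>hr(r-1)$.
\item[(ii)] If $r>hn(nd_\sigma-1)$ and $\omega_1,\dots,\omega_{d_\sigma}$ is a basis of $\Omega_\sigma$, then $(\mathrm{Log}_{\omega_k})_k$ maps $M\otimes_{\Qb}\Qpb$ onto $\Hom_{\Qb}(V',\Qpb)^{d_\sigma}$.
\end{itemize}
\end{thm}

\begin{remark}
Only the place of $L$ determined by $\iota_p$ is involved. The bounds do not depend on the field of coefficients of $V$. The subspace $V'$ is arbitrary; it can be an eigenspace of a Frobenius element, for instance. For $r=1$ the condition in (i) is empty, and we recover non-vanishing statements of the kind proved in \cite{BSW}. In the ranges of (i) and (ii) the matrices of logarithms have maximal rank, so they satisfy the structural rank conjecture (cf.~\cite[\S5]{BSW}).
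\end{remark}

Our next result is the general form of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:simple}
Let $A/\Q$ be an abelian variety such that $F=\End^0_\Q(A)$ is a field. Let $B/\Qb$ be an abelian variety with an action of a field $E\supset F$ that satisfies {\rm(C)}. Let $n\geq1$ be the dimension over $E$ of the space of $F$-linear elements of $\Hom^0_{\Qb}(A,B)$, and let $h=2\dim B/[E:\Q]$.

Let $x_1,\dots,x_r\in A(\Q)$ be linearly independent over $F$, and let $\Gamma=\sum_i\End_\Q(A)\,x_i$. Then
$$
\dim\ov\Gamma\ \geq\ [F:\Q]\left\lceil\frac{nr}{n+hr}\right\rceil .
$$
In particular, $\dim\ov\Gamma=\rank\Gamma$ if $n>hr(r-1)$.
\end{thm}

\subsection{Applications to $\GL_2$-type abelian varieties}
Suppose that $[F:\Q]=\dim A$ and that $A$ does not have complex multiplication over $\Qb$. The commutant of $F$ is a semisimple $F$-algebra acting faithfully on the two-dimensional $F$-space $H_1(A(\mathbb C),\Q)$. If it were larger than $F$, it would contain a quadratic \'etale $F$-algebra, and $A$ would have complex multiplication. So (C) holds, with $h=2$. Theorem~\ref{thm:artin}(i) therefore gives injectivity in rank two as soon as $n\geq5$, and in rank three as soon as $n\geq13$. If instead $A$ has complex multiplication by a field $F$ of degree $2\dim A$, then (C) holds with $h=1$, and these thresholds become $3$ and $7$.

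\subsubsection{An example}
For elliptic curves we get a statement with the shape of Leopoldt's conjecture.

\begin{cor}\label{cor:Sn}
Let $A/\Q$ be an elliptic curve without complex multiplication. Let $K$ be a number field of degree $n+1\geq2$ such that $G_\Q$ acts doubly transitively on its embeddings, and put $r=\rank A(K)-\rank A(\Q)$. If $n>2r(r-1)$, then for every prime $p$ the closure of $A(K)$ in $\prod_{w\mid p}A(K_w)$ has dimension
$$
r+\min\{1,\ \rank A(\Q)\}.
$$
\end{cor}

\begin{proof}
The map $\loc_p$ commutes with the trace to $\Q$, so it suffices to show that it is injective on the part of trace zero. Let $V$ be the permutation representation on the embeddings $\tau:K\hookrightarrow\Qb$, modulo the sum of all the embeddings. It is irreducible of dimension $n$. A point $x$ of trace zero defines an element $\tau\mapsto\tau(x)$ of $\Hom_{G_\Q}(V,A(\Qb)\otimes\Qb)$, and these elements span a space $M$ of dimension $r$. Since $\loc_p(x)$ has coordinates $\log_\omega(\tau(x))$, Theorem~\ref{thm:artin}(i) applies.
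\end{proof}

\section{The $p$-adic algebraic subgroup theorem}\label{s:subgroup}
Let $G$ be an abelian variety of dimension $g$ over $\Qb$. Let $W\subset t_G$ be a $\Qb$-subspace and let $Y\subset G(\Qb)_\Q$ be a finite-dimensional $\Q$-subspace. For an abelian subvariety $H\subset G$, put
$$
\nu(H)=\dim G/H,\qquad \tau(H)=\dim W/(W\cap t_H),\qquad \lambda(H)=\dim_\Q Y/(Y\cap H(\Qb)_\Q).
$$
The following is the $p$-adic form, for abelian varieties, of Waldschmidt's theorem \cite{Wa1}. We include a proof of the exact statement we need, using Laurent's interpolation determinants \cite{La2}.

\begin{thm}\label{thm:AST}
Suppose that $W$ and $\log_G(Y)$ lie in a $\Qpb$-subspace $U\subset t_G\otimes_{\Qb}\Qpb$ of codimension $c>0$. Then there is an abelian subvariety $H\neq G$ such that
\begin{equation}\label{eq:AST}
c\,\big(\lambda(H)+2\nu(H)\big)\ \leq\ 2g\,\big(\nu(H)-\tau(H)\big).
\end{equation}
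\end{thm}

The proof uses Philippon's zero estimate \cite[Th\'eor\`eme~2.1]{Ph}, in the following form.

\begin{thm}[Philippon]\label{thm:zero}
Fix a projective embedding of $G$. There is a constant $c_0$ with the following property. Let $\Sigma\subset G(\Qb)$ be a finite set containing $0$, and let $D,T\geq1$ be integers. Suppose that a form of degree $D$, not identically zero on $G$, vanishes to order greater than $gT$ along $W$ at every sum of $g$ elements of $\Sigma$. Then there is an abelian subvariety $H\neq G$ with
$$
\binom{T+\tau(H)}{\tau(H)}\cdot\#\big((\Sigma+H)/H\big)\ \leq\ c_0\,D^{\nu(H)} .
$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:AST}]
Put $u=\dim U=g-c$. If $u=0$ then $W=0$ and $Y=0$, and $H=0$ works. So assume $u\geq1$.

\emph{Coordinates.}
Embed $G$ in $\mathbb P^q$ so that the origin is $(1:0:\dots:0)$, and let $f=(f_1,\dots,f_q)$ with $f_i=X_i/X_0$. The ring $\Qb[f]$ is stable under invariant derivations. The functions $f_i(x+x')$ lie in the local ring of $G\times G$ at the origin. So there are polynomials $P_0,\dots,P_q$ over $\Qb$ in $2q$ variables, with $P_0(0,0)=1$, such that near the origin
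\begin{equation}\label{eq:add}
P_0(f(x),f(x'))\,f_i(x+x')=P_i(f(x),f(x')).
\end{equation}

Take a $\Qb$-basis $e_1,\dots,e_w$ of $W$ and extend it to a basis $e_1,\dots,e_u$ of $U$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ over which all the data are defined, and normalize the valuation by $v(p)=1$. Put
$$
\phi_i(z)=f_i\big(\exp_G(z_1e_1+\dots+z_ue_u)\big).
$$
These power series converge near $0$ and have no constant term. After multiplying the $e_j$ by a power of $p$, we may assume that
$$
\phi_i\in\cO[[z]],\qquad P_0(\phi(z'),\phi(z))\in1+p\,\cO[[z',z]],
$$
and that $\exp_G$ is a homomorphism on $\sum_j\cO e_j$, on whose image \eqref{eq:add} holds. Choose points $y_1,\dots,y_l\in G(\Qb)$ that form a basis of $Y$. Replacing them by multiples, we may assume that every $x\in\sum_j\Z y_j$ has the form $\exp_G(\sum_j\xi_j(x)e_j)$ with $\xi(x)\in p\,\cO^u$.

\emph{A matrix.}
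Fix $0<\epsilon<c/2g$. Let $S$ be a large integer, and put
$$
R=2S^u,\qquad D=\lceil (g!\,R)^{1/g}\rceil,\qquad T=\lfloor S^{1-\epsilon}\rfloor,\qquad N=\lfloor S^{c/2g-\epsilon}\rfloor .
$$
Since $u+c=g$, we have
\begin{equation}\label{eq:small}
DN^2+(D+T)\log S=o(S).
\end{equation}
Let $\Sigma=\{\sum_jn_jy_j:0\leq n_j\leq N\}$. For $x$ a sum of $g$ elements of $\Sigma$, and $t\in\Z_{\geq0}^w$ with $|t|\leq gT$, define a functional on $\cO[[z]]$ by
$$
\Lambda_{x,t}(\Phi)=\partial_{z_1}^{t_1}\cdots\partial_{z_w}^{t_w}\Big[P_0\big(f(x),\phi(z)\big)^D\,\Phi\big(\xi(x)+z\big)\Big]_{z=0}.
$$
Consider the matrix $(\Lambda_{x,t}(\phi^\beta))$, with rows indexed by $(x,t)$ and columns by the $\beta\in\Z_{\geq0}^q$ with $|\beta|\leq D$. We claim that for large $S$ every $R\times R$ minor $\Delta$ vanishes.

\emph{The $p$-adic estimate.}
For a monomial $z^k$ we have $v(\Lambda_{x,t}(z^k))\geq|k|-gT$, because $\xi(x)\in p\,\cO^u$. Expand each $\phi^\beta$ in monomials, and expand $\Delta$ by multilinearity in its columns. Only terms with $R$ distinct monomials survive, and at most $S^u=R/2$ of those monomials have degree less than $S$. Hence
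\begin{equation}\label{eq:val}
v(\Delta)\geq RS/2-RgT .
\end{equation}

\emph{The height estimate.}
By \eqref{eq:add}, the entry $\Lambda_{x,t}(\phi^\beta)$ is obtained from
$$
\big(P_0^{D-|\beta|}P_1^{\beta_1}\cdots P_q^{\beta_q}\big)(f(x),f(x'))
$$
by applying $|t|$ of the invariant derivations $e_1,\dots,e_w$ in the variable $x'$ and then setting $x'=0$. These derivations are algebraic, and each sends every $f_i$ to a fixed polynomial in $f$. Applying one of them does not raise the degree in $f(x)$. It raises the degree in $f(x')$ by a bounded amount, introduces a bounded denominator, and multiplies the sum of the absolute values of the coefficients by $O(D+T)$.

So the entry is a polynomial of degree $O(D)$ in $f(x)$, over a number field independent of $S$. The coefficients of all these polynomials have a common denominator $\exp(O(D+T))$ and archimedean absolute values at most $\exp(O((D+T)\log S))$. The logarithmic Weil height of $x$ is $O(N^2)$. Bounding $\Delta$ row by row at each place, we find that its logarithmic height is
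$$
O\big(R\,(DN^2+(D+T)\log S+\log R)\big),
$$
which is $o(RS)$ by \eqref{eq:small}. If $\Delta\neq0$, the product formula gives $v(\Delta)\leq o(RS)$, contradicting \eqref{eq:val}. This proves the claim.

\emph{Conclusion.}
The functions $f^\beta$ with $|\beta|\leq D$ span a space of dimension at least $\binom{D+g}{g}\geq R$, and the matrix has rank less than $R$. So some non-zero function in this space is killed by every $\Lambda_{x,t}$. As $P_0(f(x),0)\neq0$, this function vanishes to order greater than $gT$ along $W$ at each $x$. Theorem~\ref{thm:zero} gives $H\neq G$ with $T^{\tau(H)}N^{\lambda(H)}=O(D^{\nu(H)})$. Only finitely many triples $(\tau(H),\lambda(H),\nu(H))$ are possible. Letting $S\to\infty$ and then $\epsilon\to0$, we find $H\neq G$ with
$$
\tau(H)+\frac{c}{2g}\,\lambda(H)\leq\Big(1-\frac cg\Big)\nu(H).
$$
This is \eqref{eq:AST}.
\end{proof}

We need a version that respects endomorphisms. Replacing $H$ by the sum of its images under the endomorphisms need not preserve \eqref{eq:AST}. We choose $H$ extremally instead, as in the construction of Harder--Narasimhan filtrations (compare \cite{Ro}).

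\begin{thm}\label{thm:AST2}
In Theorem~\ref{thm:AST}, suppose also that $W$ and $Y$ are stable under a field $F\subset\End^0(G)$. Then $H$ can be taken to be the image of an idempotent of $\End^0(G)$ that commutes with $F$.
\end{thm}

\begin{proof}
Put
$$
\psi(H)=c\,\big(\lambda(H)+2\nu(H)\big)-2g\,\big(\nu(H)-\tau(H)\big).
$$
For abelian subvarieties $H$ and $H'$, we have
$$
\lambda(H+H')+\lambda((H\cap H')^0)\leq\lambda(H)+\lambda(H').
$$
The same inequality holds for $\tau$, and it is an equality for $\nu$. So it holds for $\psi$. Therefore the subvarieties at which $\psi$ attains its minimum are closed under $(H,H')\mapsto(H\cap H')^0$, and there is a smallest one, $H_0$.

We have $\psi(G)=0$, and $\psi(H)\leq0$ for some $H\neq G$ by Theorem~\ref{thm:AST}. It follows that $H_0\neq G$ and $\psi(H_0)\leq0$. The group $F^\times$ permutes the abelian subvarieties and preserves $\psi$, so it fixes $H_0$.

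By Poincar\'e reducibility there is an idempotent $\varepsilon\in\End^0(G)$ with image $H_0$. Let $(\alpha_i)$ and $(\alpha_i^*)$ be bases of $F$ that are dual for the trace form. Then $\sum_i\alpha_i\alpha_i^*=1$, and $\sum_i\alpha\alpha_i\otimes\alpha_i^*=\sum_i\alpha_i\otimes\alpha_i^*\alpha$ for all $\alpha\in F$. So $\sum_i\alpha_i\varepsilon\alpha_i^*$ commutes with $F$, has image in $H_0$, and is the identity on $H_0$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:matrix}}
We first absorb the coefficients into the abelian variety. Identify $F$ with $\sigma(F)$, and choose a number field $E$ with $F\subset E\subset\Qb$ such that all the $x_{ij}$ lie in $A(\Qb)_\Q\otimes_FE$. Let $B=A\otimes_FE$. Up to isogeny this is $A^{[E:F]}$, with $E$ acting through its regular representation over $F$. We have
$$
B(\Qb)_\Q=A(\Qb)_\Q\otimes_FE,\qquad t_B=t_A\otimes_FE .
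$$
An $E$-linear endomorphism of $B$ is the same thing as an $F$-linear map $A\to B$, and by (C) these form a copy of $E$. So $(B,E)$ satisfies (C), with the same value of $h$. Each $\omega\in\Omega_\sigma$ extends to the differential $t\otimes\beta\mapsto\beta\,\omega(t)$ on $B$. The field $E$ acts on this differential through the inclusion $E\subset\Qb$, and its logarithm is the linear extension of $\log_\omega$. Replacing $(A,F)$ by $(B,E)$, we may thus assume that the $x_{ij}$ lie in $A(\Qb)_\Q$ and are linearly independent over $F$.

Let $G=A^m$, let $y_j=(x_{1j},\dots,x_{mj})$, and let $Y=\sum_jFy_j$. Put $W_0=\bigcap_k\ker\omega_k\subset t_A$ and $W=W_0^m$. Then $W$ is $F$-stable of codimension $ma$, and $F$ acts on $t_G/W$ through $\sigma$. Hence
$$
U=W\otimes_{\Qb}\Qpb+\sum_j\Qpb\log_G(y_j)
$$
contains all of $\log_G(Y)$. The codimension $c$ of $U$ is $ma$ minus the rank of the matrix in the theorem. We may assume $c>0$.

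Let $H$ be given by Theorem~\ref{thm:AST2}. By (C), the commutant of $F$ in $\End^0(G)$ is $M_m(F)$. So up to isogeny $G\to G/H$ is a map $\pi:A^m\to A^s$ given by a matrix $(\pi_{ki})$ over $F$ of rank $s$, where $1\leq s\leq m$. Its differential maps $W$ onto $W_0^s$. Therefore
$$
2\nu(H)=[F:\Q]\,hs,\qquad \nu(H)-\tau(H)=sa .
$$
If $\pi(\sum_j\beta_jy_j)=0$ with $\beta_j\in F$, then $\sum_{i,j}\pi_{1i}\beta_jx_{ij}=0$. The $x_{ij}$ are independent and the first row of $\pi$ is non-zero, so every $\beta_j$ is zero. Hence $\lambda(H)=[F:\Q]\,n$.

Since $2\dim G=[F:\Q]\,hm$, the factor $[F:\Q]$ cancels from \eqref{eq:AST}, which becomes $c\,(n+hs)\leq hm\cdot sa$. Thus
$$
c\ \leq\ \frac{hmas}{n+hs}\ \leq\ \frac{hm^2a}{n+hm},
$$
and the rank $ma-c$ is at least $man/(n+hm)$. \qed

\subsection{Proof of Theorem~\ref{thm:artin}}
Let $\varphi_1,\dots,\varphi_r$ be a basis of $M$ and $v_1,\dots,v_n$ a basis of $V'$. As $V$ is absolutely irreducible, the evaluation map $M\otimes V\to\cM_\sigma$ is injective. So the elements $\varphi_i(v_j)$ are linearly independent.

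For (i), apply Theorem~\ref{thm:matrix} with $x_{ij}=\varphi_i(v_j)$, $m=r$, and $a=1$. The matrix of $\mathrm{Log}_\omega$ has rank at least $rn/(n+hr)=r-hr^2/(n+hr)$. This exceeds $r-1$ exactly when $n>hr(r-1)$.

For (ii), we may assume $d_\sigma\geq1$. Apply Theorem~\ref{thm:matrix} with $x_{ij}=\varphi_j(v_i)$ and $a=d_\sigma$. The rank is at least $nd_\sigma r/(r+hn)$, which exceeds $nd_\sigma-1$ exactly when $r>hn(nd_\sigma-1)$. \qed

\subsection{Proofs of Theorems~\ref{thm:simple} and \ref{thm:A}}\label{ss:conj}
We begin with an observation that will be used twice. Let a field $E$ act on a non-zero abelian variety $B/\Qb$. For $\gamma\in G_\Q$, the field $E$ also acts on the conjugate $B^\gamma$, and the bijection $\gamma:B(\Qb)_\Q\to B^\gamma(\Qb)_\Q$ is $E$-linear. If $E$ acts on a differential $\omega$ of $B$ through $\sigma_0$, then it acts on $\omega^\gamma$ through $\gamma\sigma_0$. Hence:
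\begin{equation}\label{eq:conj}
\text{for each $\sigma:E\hookrightarrow\Qb$ there is $\gamma\in G_\Q$ such that $\Omega_\sigma\neq0$ for $B^\gamma$.}
\end{equation}

In the setting of Theorem~\ref{thm:simple}, $A$ is $\Q$-simple. The identity component of the Zariski closure of $\Z\cdot(x_1,\dots,x_r)$ is an abelian subvariety of $A^r$ defined over $\Q$. If it were proper, it would be killed by a non-zero element of $\Hom^0_\Q(A^r,A)=F^r$, contrary to the independence of the $x_i$. So it is all of $A^r$. Let $\pi_1,\dots,\pi_n$ be an $E$-basis of the $F$-linear elements of $\Hom^0_{\Qb}(A,B)$. An $E$-linear relation among the points $\pi_j(x_i)$ gives an element of $\Hom^0_{\Qb}(A^r,B)$ that kills $(x_1,\dots,x_r)$, and such an element is zero. So the $\pi_j(x_i)$ are linearly independent over $E$.

The dimension of $\ov\Gamma$ is the dimension of the $\Qpb$-span of $\log_A(\Gamma)$. This span is $F$-stable, so it is the sum of its eigenspaces for the embeddings $\sigma$ of $F$. Fix $\sigma$ and extend it to $E$. Since $A$, the action of $F$, and the $x_i$ are defined over $\Q$, we may replace $B$ and the $\pi_j$ by conjugates. By \eqref{eq:conj}, we may then assume that $B$ has a differential $\omega\neq0$ on which $E$ acts through $\sigma$. The differentials $\pi_j^*\omega$ lie in the $\sigma$-eigenspace for $A$. By Theorem~\ref{thm:matrix} for $B$, the matrix
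$$
\big(\log_{\pi_j^*\omega}(x_i)\big)=\big(\log_\omega(\pi_j(x_i))\big)
$$
has rank at least $nr/(n+hr)$. So the $\sigma$-eigenspace of the span has at least this dimension. Summing over $\sigma$ proves Theorem~\ref{thm:simple}.

For Theorem~\ref{thm:A}, replace $B$ by a simple quotient and let $E$ be a maximal subfield of $\End^0_{\Qb}(B)$. Then $h\leq2b$ and $\dim_E\Hom^0_{\Qb}(A,B)\geq n$. The quantity $hr^2/(n+hr)$ increases with $h$ and decreases with $n$. So the result follows from Theorem~\ref{thm:simple} with $F=\Q$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
Let $L'$ be the field of definition of the endomorphisms of $A$. It is Galois over $L$ and lies in $L(A[3])$ by \cite{Si}. So $d=[L':L]\leq3^{4g^2}$. We prove the theorem with the constant $2gd^2$.

For a subspace $X\subset A(\Qb)\otimes\Qb$, let $\cN(X)\subset X\otimes_{\Qb}\Qpb$ be the common kernel of the linear extensions of the maps
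$$
x\longmapsto\log_{A^\gamma}(\gamma x),\qquad\gamma\in G_\Q .
$$
Every embedding $K\hookrightarrow\Qpb$ has the form $\iota_p\circ\gamma$. So if $X\subset A(K)\otimes\Qb$, then $\cN(X)$ is the kernel of $\loc_p$ on $X\otimes_{\Qb}\Qpb$. If $X$ is stable under a subgroup of $G_L$, so is $\cN(X)$. By the functoriality of the logarithm, any $e\in\End_{\Qb}(A)\otimes\Qb$ maps $\cN(X)$ into $\cN(eX)$.

Now let $X$ be the $\rho$-isotypic part of $A(K)\otimes\Qb$. We claim that
\begin{equation}\label{eq:kernel}
\dim\cN(X)\leq2gd^2\,r_\rho^2 .
\end{equation}
This implies both assertions, because $\ker(\loc_p)$ is the sum of its isotypic parts and $\dim\cN(X)$ is a multiple of $\dim\rho$.

Over $L'$, the variety $A$ is isogenous to a product $\prod_kB_k$ of geometrically simple abelian varieties whose endomorphisms are all defined over $L'$. Let $F_k$ be a maximal subfield of $\End^0(B_k)$, and put $h_k=2\dim B_k/[F_k:\Q]$. For $\sigma:F_k\hookrightarrow\Qb$, let $X_{k,\sigma}$ be the projection of $X$ to the summand $\cM_\sigma$ of $B_k(\Qb)\otimes\Qb$. Then
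$$
\cN(X)\subset\bigoplus_{k,\sigma}\cN(X_{k,\sigma}).
$$
The restriction of $\rho$ to $G_{L'}$ has length at most $d$. So $X_{k,\sigma}$ has length at most $dr_\rho$ as a representation of $G_{L'}$.

Write $X_{k,\sigma}=\bigoplus_iM_i\otimes V_i$, with the $V_i$ irreducible and pairwise non-isomorphic. Put $r_i=\dim M_i$ and $n_i=\dim V_i$. As $\cN(X_{k,\sigma})$ is $G_{L'}$-stable, it equals $\bigoplus_iN_i\otimes V_i$ for some subspaces $N_i\subset M_i\otimes_{\Qb}\Qpb$. Choose $\gamma$ as in \eqref{eq:conj} and apply Theorem~\ref{thm:artin}(i) to $B_k^\gamma$ over $\gamma(L')$. It gives $\dim N_i\leq h_kr_i^2/(n_i+h_kr_i)$. Therefore
$$
\dim\cN(X_{k,\sigma})=\sum_in_i\dim N_i\leq h_k\sum_ir_i^2\leq h_k\,d^2r_\rho^2 .
$$
Since $\sum_k[F_k:\Q]\,h_k=2g$, summing over $k$ and $\sigma$ gives \eqref{eq:kernel}. \qed

\section{Complements}\label{s:complements}
We conclude with the application to non-commutative Iwasawa theory.

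\subsection{The set-up}
Let $A/L$ be an abelian variety of dimension $g$, let $\ell$ be a prime, and put $k=L(\mu_{\ell^\infty})$. Let $K_\infty\supset k$ be a Galois extension of $L$, and put
$$
\cG=\Gal(K_\infty/L),\qquad\cH=\Gal(K_\infty/k).
$$
Writing $\Sel$ for the $\ell^\infty$-Selmer group, we assume:
\begin{itemize}
\item[(a)] $\cG$ is an $\ell$-adic Lie group, $\cH$ is pro-$\ell$, and only finitely many places ramify in $K_\infty/L$;
\item[(b)] $\Sel(A/k)$ is cofinitely generated over $\Z_\ell$.
\end{itemize}
Hypothesis (b) says that the cyclotomic Selmer group is cotorsion with $\mu$-invariant zero.

For $K\subset K_\infty$ finite and Galois over $L$, let $\cH_K$ be the image of $\cH$ in $\Gal(K/L)$. Proposition~\ref{prop:mult} below gives $\rank A(K)=O(\#\cH_K)$. When $\dim\cG>1$, Conjecture~B of \cite{CS} (stated there for elliptic curves) predicts that the dual fine Selmer group over $K_\infty$ is pseudo-null. In terms of growth, this predicts that fine Selmer coranks are $o(\#\cH_K)$. We prove this for the Mordell--Weil part in the following towers. We obtain no information about the part that comes from the Tate--Shafarevich group.

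\begin{thm}\label{thm:towers}
Assume {\rm(a)} and {\rm(b)}. Suppose that the conjugation action of $\cG$ on the centre of $\cH$ has infinite image. Then, as $K$ increases to $K_\infty$ through finite Galois extensions of $L$,
$$
\delta_p(A/K)=o(\#\cH_K),
$$
uniformly in the prime $p$.
\end{thm}

The condition on the centre holds whenever $K_\infty$ is an infinite extension of the form $K'_\infty(a^{1/\ell^\infty})/K'_\infty$, where $a\in L^\times$ and $K'_\infty\supset k$ is Galois over $L$. Indeed, $\Gal(K_\infty/K'_\infty)$ is then an open subgroup of $\Z_\ell(1)$, and so it is central in $\cH$.

\subsection{Multiplicities in towers}
The next proposition follows from the usual control argument (compare \cite{HV}).

\begin{prop}\label{prop:mult}
Assume {\rm(a)} and {\rm(b)}. There is a constant $C_1$ such that every irreducible Artin representation $\theta$ of $\cH$ has multiplicity at most $C_1\dim\theta$ in $A(K_\infty)\otimes\Qb$.
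\end{prop}

\begin{proof}
We use that the cohomology groups of a compact $\ell$-adic Lie group, with coefficients in a cofinitely generated $\Z_\ell$-module, are cofinitely generated.

Let $Z\subset H^1(k,A[\ell^\infty])$ be the preimage of $\Sel(A/K_\infty)$. The cokernel of $Z\to\Sel(A/K_\infty)^{\cH}$ embeds in $H^2(\cH,A(K_\infty)[\ell^\infty])$. The quotient $Z/\Sel(A/k)$ embeds in the product, over the places $v$ of $k$, of the groups
$$
J_v=\ker\big(H^1(k_v,A)[\ell^\infty]\to H^1(K_{\infty,w},A)\big),
$$
where $w$ is a place above $v$. The group $J_v$ vanishes if $v$ is archimedean, since $k$ is totally complex. It also vanishes if $v$ is unramified in $K_\infty$ and $A$ has good reduction below $v$. Only finitely many places of $k$ remain.

For each remaining $v$ there is a local Galois quotient $\cD$ of $A[\ell^\infty]$ such that $H^1(-,A)[\ell^\infty]$ embeds in $H^1(-,\cD)$, compatibly over $k_v$ and $K_{\infty,w}$. For $v\nmid\ell$ one takes $\cD=A[\ell^\infty]$. For $v\mid\ell$ this is the theorem of Coates and Greenberg \cite[Prop.~4.3]{CG}: over deeply ramified fields, which include all extensions of $k_v$, the image of the Kummer map is the image of the $H^1$ of a fixed submodule of $A[\ell^\infty]$. So $J_v$ embeds in $H^1(\cH_w,\cD(K_{\infty,w}))$, where $\cH_w$ is the decomposition group.

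It follows from (b) that $\Sel(A/K_\infty)^{\cH}$ is cofinitely generated. By Nakayama's lemma, the Pontryagin dual $\mathcal X$ of $\Sel(A/K_\infty)$ is finitely generated over $\Z_\ell[[\cH]]$.

Let $K\subset K_\infty$ be finite and Galois over $L$. The kernel of $A(K)\otimes\Q_\ell/\Z_\ell\to\Sel(A/K_\infty)$ lies in $H^1(\Gal(K_\infty/K),A(K_\infty)[\ell^\infty])$. The open subgroups of $\cG$ have a bounded number of topological generators, so this group has bounded corank. Dually, the cokernel of $\mathcal X\to\Hom(A(K),\Z_\ell)$ has bounded rank. Hence $\Hom(A(K),\Q_\ell)$ is generated over $\Q_\ell[\cH_K]$ by $C_1$ elements, with $C_1$ independent of $K$. The proposition follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:C} and \ref{thm:towers}}
Let $K\subset K_\infty$ be finite and Galois over $L$. The restriction to $\cH_K$ of an irreducible representation $\rho$ of $\Gal(K/L)$ involves exactly one $\cG$-orbit of irreducible representations $\theta$. We say that $\rho$ lies above these $\theta$. By Proposition~\ref{prop:mult},
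\begin{equation}\label{eq:above}
\sum_{\rho\text{ above }\theta}r_\rho\leq C_1\dim\theta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The defect can only increase with $K$, so we may assume that $K/L$ is Galois. Here $\cH$ is a closed subgroup of $\Z_\ell(1)^s$, and (a) holds. Every $\theta$ is a character, so $r_\rho\leq C_1$ for all $\rho$. If $\theta$ has order $\ell^m$, its orbit has $[L(\mu_{\ell^m}):L]$ elements, and every $\rho$ above $\theta$ has at least this dimension.

Choose $m_0$ with $[L(\mu_{\ell^{m_0}}):L]>C(g)\,C_1^2$. By Theorem~\ref{thm:B}, only characters of $\cH$ of order less than $\ell^{m_0}$ occur in $\ker(\loc_p)$. There are at most $\ell^{m_0s}$ of them, and each has multiplicity at most $C_1$. So $\delta_p(A/K)\leq C_1\ell^{m_0s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Write $o(\theta)$ for the size of the $\cG$-orbit of $\theta$. By Theorem~\ref{thm:B} and \eqref{eq:above},
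$$
\delta_p(A/K)\leq C(g)\,C_1^2\sum_\theta\frac{(\dim\theta)^2}{o(\theta)},
$$
where $\theta$ runs over the irreducible representations of $\cH_K$. Let $\mathcal Z$ be the centre of $\cH$, and let $\mathcal Z_K$ be its image in $\cH_K$. For a character $\chi$ of $\mathcal Z_K$, consider the $\theta$ on which $\mathcal Z_K$ acts by $\chi$. They satisfy $\sum(\dim\theta)^2=\#\cH_K/\#\mathcal Z_K$ and $o(\theta)\geq o(\chi)$. Hence
\begin{equation}\label{eq:average}
\frac{\delta_p(A/K)}{\#\cH_K}\leq C(g)\,C_1^2\cdot\frac1{\#\mathcal Z_K}\sum_\chi\frac1{o(\chi)} .
\end{equation}

Fix $t\geq1$. The group $\cG$ acts on $\mathcal Z$ through $\cG/\cH\subset\Z_\ell^\times$. So there is an open subgroup $\cG_t$, independent of $K$, that fixes every $\chi$ with $o(\chi)\leq t$. Such a $\chi$ is trivial on the commutator subgroup $[\cG_t,\mathcal Z]$. This subgroup is infinite. Otherwise, as $\mathcal Z$ is topologically finitely generated, there would be only finitely many homomorphisms $z\mapsto[\gamma,z]$ with $\gamma\in\cG_t$, and the action of $\cG$ on $\mathcal Z$ would have finite image.

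So the proportion of $\chi$ with $o(\chi)\leq t$ tends to $0$ as $K$ increases to $K_\infty$. The average in \eqref{eq:average} thus has upper limit at most $1/t$. As $t$ is arbitrary and the right side of \eqref{eq:average} does not involve $p$, the theorem follows.
\end{proof}

\begin{thebibliography}{EKW}

\bibitem[BDP]{BDP} M.~Bertolini, H.~Darmon, and K.~Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. \textbf{162} (2013).

\bibitem[Bl]{Bl} A.~Bleybel, \emph{Varying-prime rigidity for $p$-adic exponentials and abelian formal groups}, arXiv:2612.39936.

\bibitem[BSW]{BSW} A.~Burungale, C.~Skinner, and X.~Wan, \emph{A refined non-vanishing of the $p$-adic logarithm of a rational point on an abelian variety}, arXiv:2603.20886.

\bibitem[CG]{CG} J.~Coates and R.~Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996).

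\bibitem[CS]{CS} J.~Coates and R.~Sujatha, \emph{Fine Selmer groups of elliptic curves over $p$-adic Lie extensions}, Math. Ann. \textbf{331} (2005).

\bibitem[DT]{DT} H.~Darmon and Y.~Tian, \emph{Heegner points over towers of Kummer extensions}, Canad. J. Math. \textbf{62} (2010).

\bibitem[EKW]{EKW} M.~Emsalem, H.~Kisilevsky, and D.~Wales, \emph{Ind\'ependance lin\'eaire sur $\Qb$ de logarithmes $p$-adiques de nombres alg\'ebriques et rang $p$-adique du groupe des unit\'es d'un corps de nombres}, J. Number Theory \textbf{19} (1984).

\bibitem[HV]{HV} Y.~Hachimori and O.~Venjakob, \emph{Completely faithful Selmer groups over Kummer extensions}, Doc. Math., Extra Volume Kato (2003).

\bibitem[La1]{La1} M.~Laurent, \emph{Rang $p$-adique d'unit\'es et action de groupes}, J. reine angew. Math. \textbf{399} (1989).

\bibitem[La2]{La2} M.~Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque \textbf{198--200} (1991).

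\bibitem[Ph]{Ph} P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986); errata, ibid. \textbf{115} (1987).

\bibitem[Po]{Po} B.~Poonen, \emph{The $p$-adic closure of a subgroup of rational points on a commutative algebraic group}, arXiv:0711.5028.

\bibitem[Pr]{Pr} D.~Prasad, \emph{Some questions in Diophantine approximation: real and $p$-adics}, arXiv:2505.15744.

\bibitem[Ro]{Ro} D.~Roy, \emph{Matrices whose coefficients are linear forms in logarithms}, J. Number Theory \textbf{41} (1992).

\bibitem[Si]{Si} A.~Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra \textbf{77} (1992).

\bibitem[Wa1]{Wa1} M.~Waldschmidt, \emph{On the transcendence method of Gel'fond and Schneider in several variables}, in: New advances in transcendence theory, Cambridge Univ. Press, 1988.

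\bibitem[Wa2]{Wa2} M.~Waldschmidt, \emph{On the $p$-adic closure of a subgroup of rational points on an Abelian variety}, Afr. Mat. \textbf{22} (2011); arXiv:1012.4823.

\bibitem[Wu]{Wu} C.~Wuthrich, \emph{The fine Tate--Shafarevich group}, Math. Proc. Cambridge Philos. Soc. \textbf{142} (2007).

\end{thebibliography}
\end{document}
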